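\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sc}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\NE}{\mathit{NE}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\HD}{\mathrm{HD}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Core entropy from two monotone circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational angle determines Thurston's matrix, several invariant subsets of
the torus, and a postcritically finite quadratic polynomial. W.~Thurston,
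Baik, Gao, Hubbard, Tan, Lindsey and D.~Thurston showed that the leading
eigenvalue of the matrix, the Hausdorff dimensions of the sets and the core
entropy of the polynomial all express one number. We give a short proof.
The matrix is the sum of the actions of two monotone circle maps on pairs of
angles, so its powers count itineraries. One covering argument and one
measure then give all the equalities.
\end{abstract}

\maketitle

\section*{Preface}

William Thurston's manuscript on degree-$d$-invariant laminations stops at
the heading of a section on Hausdorff dimension and growth rate. In Part~II
of \cite{T}, his coauthors supplied that theory for quadratic polynomials.
Their main theorem \cite[Theorem~16.2]{T} identifies a table of entropies and
dimensions with the output of Thurston's entropy algorithm. It includes the
validity of the algorithm \cite[Theorem~13.9]{T}, and its proof occupies
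Sections 13--16 and Appendices B and~C of that paper.

This note proves the whole theorem by a shorter route. We assume only the
Douady--Hubbard background recalled in \S\ref{ss:poly} and the general facts
about entropy in Appendix~\ref{app}, along with the Perron--Frobenius
theorem. The results of \cite{T} on the space of primitive majors are a
separate subject and are not treated here.

\section{Introduction}

Cut the circle at the two halves of a rational angle $\theta$. For each of
the two half circles there is a continuous monotone map which doubles angles
on that half and sends the other half to $\theta$. Call these maps $g_0$
and $g_1$. The two cases in the definition of Thurston's matrix then become
the single rule
\[
\{a,b\}\longmapsto\{g_0a,g_0b\}+\{g_1a,g_1b\}.
\]
Thus the $n$th power of the matrix counts the compositions of $n$ such maps
that keep $a$ and $b$ apart. A composition increases precisely on the set of
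angles whose itinerary begins with the corresponding word. It therefore keeps
$a$ and $b$ apart precisely when that set meets both arcs between them.

This count gives the upper bounds on dimension. For the lower bounds, take an
aperiodic infinite word that keeps $a$ and $b$ apart. Pulling back the major
along it produces a leaf of the lamination, and pulling back a pair of rays
along it produces a point of the Hubbard tree. A Perron--Frobenius
eigenvector shows that there are enough such words. Every set is compared
with the matrix directly, so we never have to identify the combinatorial sets
with those of the polynomial.

\section{Definitions and the main theorem}

Let $\Sc=\mathbb R/\mathbb Z$ and $\tau(x)=2x$. On the torus
$\T=\Sc\times\Sc$, with diagonal $\Delta$, let $F=\tau\times\tau$. We write
points of $\T$ as $\pair xy$ and keep $(a,b)$, $(a,b]$, $[a,b]$ for arcs. A
\emph{leaf} is a point of $\T\setminus\Delta$. Two leaves \emph{cross} if
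their four ends are distinct and alternate on $\Sc$. We denote topological
entropy by $h$, Hausdorff dimension by $\HD$ and upper box dimension by
$\BD$. All three are $0$ for the empty set.

Fix a rational angle $\theta\ne0$, as in the definition of the algorithm in
\cite{T}. Let $m$ be the periodic preimage of $\theta$ if there is one, and
$\theta/2$ otherwise. Put
\[
m'=m+\tfrac12,\qquad P=\{\tau^nm\mid n\ge0\},\qquad q=\#P\ge2 .
\]
Then $m'\notin P$, since otherwise $m$ and $m'$ would be two periodic angles
with the same image. Let $S_0,S_1$ be the open half circles bounded by $m$
and $m'$.

\subsection{The matrix}
Take the real vector space with a basis consisting of the two-element subsets
of $P$, and agree that $\{a,a\}=0$. Define a linear map by
\[
\cA\{a,b\}=
\begin{cases}
\{2a,2b\}&\text{if $a,b\in\overline{S_0}$ or $a,b\in\overline{S_1}$},\\
\{2a,\theta\}+\{\theta,2b\}&\text{otherwise}.
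\end{cases}
\]
Its matrix is \emph{Thurston's matrix} $A_\theta$. Let $\rho$ be the spectral
radius. The entries are non-negative integers and no basis vector is sent to
$0$, so $\rho\ge1$.

\subsection{Sets in the torus}
Let $\Omega_n$ be the set of $\ell\in\T$ such that
$F^i\ell\in(S_0\times S_0)\cup(S_1\times S_1)$ for $0\le i\le n$. The
\emph{non-escaping sets} are
\[
\NE_1=\bigcap_n\Omega_n,\qquad \NE_2=\bigcap_n\overline{\Omega_n}.
\]
The \emph{major} is $\Lambda_0=\{\pair m{m'},\pair{m'}m\}$. Obtain
$\Lambda_{n+1}$ by adding to $\Lambda_n$ those leaves of $F^{-1}(\Lambda_n)$
which cross no leaf of $\Lambda_n$. The leaves of
$\Pre_\theta=\bigcup_n\Lambda_n$ are called \emph{pre-major}, and $L_\theta$
is the set of accumulation points of $\Pre_\theta$ in $\T\setminus\Delta$.

Let $R\subset\T$ be the compact set of points whose two coordinates do not
lie in a common component of $\Sc\setminus P$. In the language of \cite{T},
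these points intersect or separate the post-major set. Put
\[
X_\theta=L_\theta\cap R,\qquad H_\theta=(L_\theta\cup\Delta)\cap R .
\]
The set $H_\theta$ is the \emph{combinatorial Hubbard tree}. It contains the
set $H'_\theta$ of accumulation points of $\Pre_\theta\cap R$, which is
called $\mathrm{cluster}(S_\theta)$ in \cite{T}.

\subsection{The polynomial}\label{ss:poly}
Douady and Hubbard associate with $\theta$ a postcritically finite polynomial
$f(z)=z^2+c_\theta$. Let $\cK$ be its filled Julia set and $\cJ$ its Julia
set. We use the following classical facts \cite{DH}; see also \cite{Poi}.

\begin{enumerate}
\item[(D1)] The set $\cK$ is connected and locally connected, and has
connected complement. The landing point $\gamma(x)$ of the external ray of
angle $x$ defines a continuous surjection $\gamma:\Sc\to\cJ$ with
$f\circ\gamma=\gamma\circ\tau$ and $\gamma(x+\frac12)=-\gamma(x)$.

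\item[(D2)] If $\theta$ is strictly preperiodic, so is the critical point
$0$. In this case $\cK=\cJ$ and $\gamma(m)=\gamma(m')=0$.

\item[(D3)] If $\theta$ has period $p$, so does $0$, and its cycle attracts
$\cK\setminus\cJ$. The bounded Fatou components are Jordan domains, each
eventually mapped onto the component $U$ containing $0$. The map
$f^p|_{\partial U}$ is conjugate to $\tau$. The rays of angles $m,m'$
\emph{support} $U$: each lands on $\partial U$ and bounds, with the internal
ray of $U$ at its landing point, a sector containing no other external ray
landing there.

\item[(D4)] Any $z_1,z_2\in\cK$ are joined by a unique \emph{regulated arc}
$[z_1,z_2]\subset\cK$. This is an arc whose intersection with the closure of
each bounded Fatou component lies in two closed internal rays. The union of
the regulated arcs between points of the orbit of $0$ is the \emph{Hubbard
tree} $\cH$, and $f(\cH)\subset\cH$.
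\end{enumerate}

Let $B_\theta$ be the set of leaves $\pair xy$ with $\gamma(x)=\gamma(y)$,
let $B^{\Sc}_\theta$ be its projection to $\Sc$, and let
$H^{\Sc}_\theta=\gamma^{-1}(\cH)$.

\subsection{The statement}
The following contains every quantity in the table of
\cite[Theorem~16.2]{T}, and the further ones named in its proof.

\begin{theorem}[\cite{T}]\label{main}
Put $\delta=\log\rho/\log2$.
\begin{enumerate}
\item Each of the following sets has Hausdorff dimension $\delta$:
\[
H_\theta,\quad H'_\theta,\quad X_\theta,\quad L_\theta,\quad
\NE_1\setminus\Delta,\quad\NE_2\setminus\Delta,\quad
B_\theta,\quad B^{\Sc}_\theta,\quad H^{\Sc}_\theta .
\]
\item The sets $H_\theta$, $H'_\theta$, $H^{\Sc}_\theta$ are compact and
forward invariant, and
\[
\log\rho=h(H_\theta,F)=h(H'_\theta,F)=h(H^{\Sc}_\theta,\tau)
=h(\cH\cap\cJ,f)=h(\cH,f).
\]
\end{enumerate}
\end{theorem}

\section{Related work on core entropy}

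The algorithm, and the relation between core entropy and biaccessible angles,
are due to W.~Thurston. The equality $\log\rho=h(\cH,f)$ by itself already has
a short proof, due to Gao and presented by Jung \cite[\S3.1]{Jung}, which
intertwines Thurston's matrix with the Markov matrix of the tree. Gao
\cite{Gao20} proved that equality in all degrees. Tiozzo
\cite[Theorem~7.1]{Ti} obtained $h(\cH,f)=\HD(H^{\Sc}_\theta)\log2$ from the
landing map and Furstenberg's dimension formula. Our last step, from
$H^{\Sc}_\theta$ to $\cH$, is taken from his argument.

The only earlier proof of the full theorem known to us is the one in
\cite{T}. It passes through a Markov graph lying over the tree
(Theorem~13.9), the identification of $L_\theta$ with the lamination of $f$
(Appendix~B), a landing criterion proved with expanding metrics
(Appendix~C), a comparison of four sets up to countable error
(Proposition~16.6), and Furstenberg's formula. The proof below needs none of
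these steps. In particular, it does not reprove those identifications of
sets, which have their own interest.

Several of our ingredients have earlier sources. Doubling maps with a flat
half circle are a standard tool in the study of rotation sets \cite{Za}.
Itinerary cylinders and the leaves bounding them belong to the symbolic
theory of Bandt and Keller \cite{Ke}. Bruin and Schleicher \cite{BS} estimate
the dimension of biaccessible angles through itineraries, and Dudko and
Schleicher \cite{DS} define core entropy by counting separating precritical
leaves. The measure in Lemma~\ref{mass} is the usual one for graph-directed
constructions \cite{MW}. Lemma~\ref{core} is a form of the attracting core
argument of \cite[\S15]{T}.

The closest method is that of Gao's recent entropy--dimension formula for
biaccessible angles of laminations of any degree \cite[Theorem~6.1]{Gao26}.
He also attaches angular cylinders to paths in Thurston's graph to get the
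upper bound, while his lower bound uses horseshoes on postcritical arcs.
Automata for quadratic Hubbard trees are studied by Sodr\'e \cite{So}; we
have not compared them with the action of $g_0,g_1$ on $P$. What we add is
the use of identity \eqref{power} and the pullback argument of
Proposition~\ref{realize}, which treat the torus and the polynomial together.

\section{Itineraries and monotone maps}

\subsection{Half circles}
We first assign $m$ and $m'$ to the two halves. This is the only use of the
supporting property.

\begin{lemma}\label{halves}
There is a partition of $\Sc$ into half-open half circles $I_0\supset S_0$
and $I_1\supset S_1$ such that $\gamma(I_0)\cap\gamma(I_1)\subset\{0\}$. The
map $f$ is injective on each $\gamma(I_e)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of the closed external rays of angles $m$ and $m'$,
joined in the periodic case by two internal rays of $U$. This curve separates
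the rays with angles in $S_0$ from those with angles in $S_1$. It meets $\cJ$
only at $\gamma(m)$ and $\gamma(m')$, so the angles of any other point of
$\cJ$ lie in a single $S_e$. In the preperiodic case, therefore, either
partition will do.

In the periodic case, (D3) shows that any further rays landing at $\gamma(m)$
lie on one side of $\Gamma$. Add $m$ to the corresponding half circle. By the
symmetry $z\mapsto-z$, any further rays landing at $\gamma(m')$ lie on the
other side, and we add $m'$ to that half.

Finally, $\gamma(I_1)=-\gamma(I_0)$. Hence $z$ and $-z$ can both lie in
$\gamma(I_e)$ only if $z=0$.
\end{proof}

From now on we orient $\Sc$ so that $I_0$ and $I_1$ are arcs of the form
$(\cdot\,,\cdot]$. The \emph{itinerary} of $x$ is the sequence $e_0e_1\ldots$
with $\tau^ix\in I_{e_i}$. For a binary word $w$ of length $|w|=n$, the
\emph{cylinder} $C_w$ is the set of angles whose itinerary begins with $w$.
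For $n\ge1$ it is a finite union of arcs $(\cdot\,,\cdot]$. The components of
its complement are its \emph{holes}. Applying Lemma~\ref{halves} $n$ times,
we see that
\begin{equation}\label{inj}
f^n\text{ is injective on }\gamma(C_w).
\end{equation}
Put $Q_n=\bigcup_{|w|=n}\overline{C_w}\times\overline{C_w}$. Both $Q_{n+1}$
and $F(Q_{n+1})$ lie in $Q_n$. Replacing $I_e$ by $S_e$ removes only finitely
many points from a cylinder, so $Q_{n+1}=\overline{\Omega_n}$. Thus
$\NE_2=\bigcap_nQ_n$, and this set is forward invariant and contains
$\Delta$.

\subsection{Relating the matrix to cylinders}
For $e\in\{0,1\}$ define
\[
g_e(x)=\begin{cases}2x&\text{if }x\in\overline{S_e},\\
\theta&\text{if }x\in\overline{S_{1-e}}.\end{cases}
\]
For $w=e_0\ldots e_{n-1}$ put $g_w=g_{e_{n-1}}\circ\dots\circ g_{e_0}$. These
are continuous, weakly increasing circle maps of degree one, and they map $P$
into $P$. In both cases of the definition of $\cA$ we have
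$\cA\{a,b\}=\{g_0a,g_0b\}+\{g_1a,g_1b\}$. Hence
\begin{equation}\label{power}
\cA^n\{a,b\}=\sum_{|w|=n}\{g_wa,g_wb\}.
\end{equation}

\begin{example}
Let $\theta=\frac15$ and $S_1=(\frac1{10},\frac35)$, and write $k$ for
$\frac k5$. The points $1,2,3,4$ of $P$ are sent by $g_0$ to $1,1,1,3$ and by
$g_1$ to $2,4,1,1$. For instance, $\cA\{2,4\}=\{1,3\}+\{4,1\}$.
\end{example}

\begin{lemma}\label{cyl}
Let $|w|=n\ge1$.
\begin{enumerate}
\item We have $g_w=\tau^n$ on $\overline{C_w}$. The non-degenerate fibers of
$g_w$ are the closures of the holes, and $g_w$ maps them into $P$.
\item The cylinder $C_w$ consists of at most $q$ arcs, of total length
$2^{-n}$.
\item For $a\ne b$, we have $g_wa\ne g_wb$ if and only if $C_w$ meets both
$(a,b]$ and $(b,a]$. In that case $\tau^n$ maps $C_w\cap(a,b]$ onto
$(g_wa,g_wb]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point of $C_w$ is doubled by each factor of $g_w$. Any other point is sent
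to $\theta$ at the first letter where its itinerary differs from $w$, and
stays in $P$ afterwards. By continuity, $g_w$ is constant on each hole and
has slope $2^n$ on each arc of $C_w$. As $g_w$ is monotone of degree one,
this proves (1) and shows that $g_w:C_w\to\Sc$ is a bijection. The terminal
points of the arcs of $C_w$ are ends of holes, so they are mapped injectively
into $P$. This gives (2).

A lift of $g_w$ to $\mathbb R$ increases along $(a,b]$ by $2^n$ times the
length of $C_w\cap(a,b]$. This amount lies strictly between $0$ and $1$
exactly when $C_w$ meets both arcs. In that case each value in
$(g_wa,g_wb]$ is first reached at a point of $C_w\cap(a,b]$, which gives (3).
\end{proof}

Let $W_n$ be the set of words of length $n$ whose cylinder meets at least two
components of $\Sc\setminus P$. By Lemma~\ref{cyl}(3), each of these words
contributes a non-zero term to \eqref{power} for some $\{a,b\}$. So $\#W_n$
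is at most the sum of the entries of $A_\theta^n$, and
\begin{equation}\label{growth}
\limsup_{n\to\infty}\,(\#W_n)^{1/n}\le\rho .
\end{equation}

\begin{corollary}\label{fibers}
Every fiber of $\gamma$ has at most $2q$ points, and
$B_\theta\setminus\NE_2$ is countable.
\end{corollary}

\begin{proof}
By Lemma~\ref{cyl}(2), at most $q$ angles share an itinerary. By
Lemma~\ref{halves}, the angles of $z\in\cJ$ have the same $i$th letter unless
$f^i(z)=0$. This happens for at most one $i$, because $0$ is not periodic
when it lies in $\cJ$. It happens at all for only countably many $z$.
\end{proof}

\section{Pre-major leaves}

\begin{proposition}\label{pre}
Put $D_n=F^{-n}(\Lambda_0)\cap Q_n$. Then
$\Lambda_n=D_0\cup\dots\cup D_n$ for all $n$. Consequently
$L_\theta\subset\NE_2$.
\end{proposition}

\begin{proof}
We begin with two claims.

(a) \emph{No leaf of $D_k$ crosses a leaf of $Q_{k+1}$.} This is clear for
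$k=0$. Suppose that $k\ge1$ and that $\ell\in D_k$ crosses
$\ell'\in Q_{k+1}$. After a small perturbation within $Q_{k+1}$, both ends of
$\ell'$ lie in an open half circle $S_e$. One end of $\ell$ lies between them
in $S_e$, and the other lies in $\overline{S_e}$ because $\ell\in Q_1$. Hence
$F\ell\in D_{k-1}$ crosses $F\ell'\in Q_k$, and (a) follows by induction.

(b) \emph{If $|w|=k\ge1$, the ends of each hole of $C_w$ form a leaf of
$D_0\cup\dots\cup D_{k-1}$.} Write $w=ue$, so that $g_w=g_e\circ g_u$. A
non-degenerate fiber of $g_w$ is either a fiber of $g_u$, to which induction
applies, or the arc $g_u^{-1}(\overline{S_{1-e}})$. The map $g_u$ sends the
ends of this arc to $m$ and $m'$, and is not locally constant at either end.
So the ends lie in $\overline{C_u}$, where $g_u=\tau^{k-1}$, and they form a
leaf of $D_{k-1}$.

We have $\Lambda_0=D_0$. Assume the formula for $\Lambda_{n-1}$. Then
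$D_n\subset\Lambda_n$, by (a) and the inclusion $F(D_n)\subset D_{n-1}$.
Conversely, let $\ell\in\Lambda_n\setminus\Lambda_{n-1}$. Then
$F^k\ell\in\Lambda_0$ for some $k$ with $1\le k\le n$. Name the ends $x,y$ of
$\ell$ so that $\tau^ky=m'$, and let $y\in C_w$ with $|w|=k$. Since
$g_wy=m'\notin P$, the point $y$ is not in the closure of a hole. If $x$ were
interior to a hole, then by (b) $\ell$ would cross a leaf of
$\Lambda_{n-1}$, which is excluded. Thus $x\in\overline{C_w}$ and
$\ell\in D_k$.

It follows that each closed set $Q_n$ contains all but finitely many
pre-major leaves, and therefore contains $L_\theta$.
\end{proof}

If $\ell\in\T\setminus R$, its coordinates are joined by a unique closed arc
in $\Sc\setminus P$, possibly a point. Let $|\ell|$ be the length of this
arc.

\begin{lemma}\label{core}
If $\ell\in Q_1$ and $F\ell\notin R$, then $\ell\notin R$ and
$|F\ell|=2|\ell|$. Consequently:
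\begin{enumerate}
\item every point of $\NE_2\setminus\Delta$ has an iterate in $\NE_2\cap R$;
\item $H_\theta$ and $H'_\theta$ are compact forward invariant subsets of
$\NE_2\cap R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The arc of $F\ell$ avoids $\theta$, so both coordinates of $\ell$ lie in one
$S_e$. Lift the arc by the homeomorphism
$\tau:S_e\to\Sc\setminus\{\theta\}$. The lift joins the coordinates of
$\ell$, has half the length, and avoids $P$ because $\tau(P)\subset P$. This
proves the first assertion. Since a positive length cannot double forever,
(1) follows.

The sets in (2) are closed, and lie in $\NE_2\cap R$ by
Proposition~\ref{pre}. We have $\Pre_\theta\cup\NE_2\subset Q_1$,
$F(Q_1\cap R)\subset R$ and
$F(\Pre_\theta\setminus\Lambda_0)\subset\Pre_\theta$. Invariance follows,
because the covering map $F$ takes accumulation points of a set to
accumulation points of its image.
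\end{proof}

\section{Ray pairs and the Hubbard tree}

We recall why a Julia point $z$ of a regulated arc $[z_1,z_2]$ lies on every
path in $\cK$ from $z_1$ to $z_2$. Otherwise some arc in $\cK$ would join the
two components of $[z_1,z_2]\setminus\{z\}$ and meet $[z_1,z_2]$ only at its
ends. Together with a subarc $\alpha\subset[z_1,z_2]$ having $z$ in its
interior, it would form a Jordan curve in $\cK$. The inside of this curve
lies in one bounded Fatou component $V$, so $\alpha\subset\overline V$. But
then $\alpha$ lies in two closed internal rays, and has no interior point in
$\cJ$.

\begin{lemma}\label{tree}
A point $z\in\cJ\setminus\gamma(P)$ belongs to $\cH$ if and only if it has
angles in two different components of $\Sc\setminus P$.
\end{lemma}

\begin{proof}
For $a=\tau^km$ put $z_a=f^k(0)$. This point equals $\gamma(a)$ or is joined
to it by a closed internal ray, which avoids $z$. Extending the paths
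$\gamma[a,b]$ and $\gamma[b,a]$ by these rays gives two paths in $\cK$
between $z_a$ and $z_b$. If $z\in\cH$, then $z\in[z_a,z_b]$ for some
$a\ne b$. So $z$ lies on both paths, and has angles in both $(a,b)$ and
$(b,a)$.

Conversely, suppose that $z$ has angles in $(a,b)$ and $(b,a)$, where
$a,b\in P$. The two rays form with $z$ a curve which separates the rays of
angles $a$ and $b$ and meets $\cK$ only at $z$. It therefore separates $z_a$
from $z_b$, and $z\in[z_a,z_b]$.
\end{proof}

\begin{lemma}\label{raypair}
For distinct $a,b\in P$ there are $s\in(a,b]$ and $t\in(b,a]$ with
$\gamma(s)=\gamma(t)$.
\end{lemma}

\begin{proof}
If $\gamma(a)=\gamma(b)$, take $s=b$ and $t=a$. If the regulated arc
$[\gamma(a),\gamma(b)]$ has an interior point in $\cJ$, this point lies on
both $\gamma[a,b]$ and $\gamma[b,a]$, and gives $s$ and $t$. In the remaining
case the interior of the arc lies in one Fatou component $V$. Then $\theta$
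has some period $p$, and $f^p$ fixes the two points
$\gamma(a),\gamma(b)\in\partial V$. An iterate of $f$ takes $V$ onto $U$ and
is injective on periodic points, so $f^p$ fixes two points of $\partial U$.
This contradicts (D3), since $\tau$ has only one fixed point.
\end{proof}

\section{Dimensions and entropies}

\subsection{Upper bounds}

\begin{proposition}\label{upper}
We have $\BD(\NE_2\cap R)\le\delta$ and $\BD(H^{\Sc}_\theta)\le\delta$.
\end{proposition}

\begin{proof}
Fix $n\ge1$. A point of $\NE_2\cap R$ lies in
$\overline{C_w}\times\overline{C_w}$ for some $w$ of length $n$. Either
$w\in W_n$, or $\overline{C_w}$ meets $P$, which happens for at most $2q$
words. By Lemma~\ref{cyl}(2), the set $\NE_2\cap R$ is covered by
$q^2(\#W_n+2q)$ squares of side $2^{-n}$.

Next let $z\in(\cH\cap\cJ)\setminus\gamma(P)$, and let $k\le n$ be maximal
such that $f^i(z)\ne0$ for all $i<k$. The angles of $z$ lie in a single
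cylinder $C_w$ with $|w|=k$ by Lemma~\ref{halves}, and $w\in W_k$ by
Lemma~\ref{tree}. If $k<n$, then $f^k(z)=0$, so $w$ determines $z$ by
\eqref{inj}. By Corollary~\ref{fibers}, the set $H^{\Sc}_\theta$ is thus
covered by $q\,\#W_n$ arcs of length $2^{-n}$ and at most
$2q\,(q+\sum_{k<n}\#W_k)$ points.

Both bounds now follow from \eqref{growth} and $\rho\ge1$.
\end{proof}

\subsection{Lower bounds}
For a binary sequence $\be=e_0e_1\ldots$, let $\be|n$ be its prefix of length
$n$. Say that $\be$ \emph{survives} if there are $a,b\in P$ such that
$g_{\be|n}(a)\ne g_{\be|n}(b)$ for all $n$. Let $\Sigma$ be the set of
surviving sequences that are not eventually periodic.

\begin{lemma}\label{mass}
If every sequence in $\Sigma$ is the itinerary of a point of $E\subset\Sc$,
then $\HD(E)\ge\delta$.
\end{lemma}

\begin{proof}
We may assume $\rho>1$. By the Perron--Frobenius theorem there is a non-zero
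linear form $v$, non-negative on the basis, with $v\circ\cA=\rho v$. Scale it
so that its maximum on the basis is $v\{a,b\}=1$. The numbers
\[
\mu(w)=\rho^{-|w|}\,v\{g_wa,g_wb\}\le\rho^{-|w|}
\]
satisfy $\mu(w)=\mu(w0)+\mu(w1)$, so they define a probability measure $\mu$
on binary sequences. It has no atoms and is carried by the surviving
sequences. Hence $\mu(\Sigma)=1$.

Cover $E$ by countably many arcs, of lengths $r_j$ with
$2^{-n_j-1}\le r_j<2^{-n_j}$. Along the $j$th arc, each of the first $n_j$
letters of the itinerary changes at most once. So the arc meets at most
$n_j+1$ cylinders with words of length $n_j$. Every sequence in $\Sigma$
begins with one of the words so obtained. Since $\rho=2^\delta$, for
$0<s<\delta$ we get
\[
1\le\sum_j(n_j+1)\rho^{-n_j}\le M_s\sum_jr_j^{\,s},
\]
where $M_s$ does not depend on the cover. Thus $\HD(E)\ge s$.
\end{proof}

\begin{proposition}\label{realize}
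Let $\be\in\Sigma$. Each of the sets $H'_\theta$ and $B_\theta\cap R$
contains a leaf whose two ends are irrational and have itinerary $\be$.
\end{proposition}

\begin{proof}
Choose $a,b\in P$ such that $a_n=g_{\be|n}(a)$ and $b_n=g_{\be|n}(b)$ are
distinct for all $n$. Suppose that for infinitely many $n$ we are given
\[
s_n\in(a_n,b_n],\qquad t_n\in(b_n,a_n].
\]
By Lemma~\ref{cyl}(3) there are $x_n\in(a,b]$ and $y_n\in(b,a]$, both in
$C_{\be|n}$, such that $F^n\pair{x_n}{y_n}=\pair{s_n}{t_n}$. These leaves lie
in $R$. Let $\pair xy\in R$ be the limit of a subsequence. Then $x$ lies in
$\overline{C_{\be|n}}$ for every $n$, so $\be$ is one of the two one-sided
limits of the itinerary at $x$. At a rational angle both limits are
eventually periodic. Hence $x$ is irrational, and its itinerary is $\be$. The
same holds for $y$. As $a$ and $b$ are rational, $x\in(a,b)$ and $y\in(b,a)$,
so $x\ne y$. It remains to choose $s_n$ and $t_n$.

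For $B_\theta\cap R$, choose them by Lemma~\ref{raypair}, so that
$\gamma(s_n)=\gamma(t_n)$. Then $\gamma(x_n)=\gamma(y_n)$ by \eqref{inj}, and
$\gamma(x)=\gamma(y)$ by continuity.

For $H'_\theta$, observe that if $a_n$ and $b_n$ both lie in
$\overline{S_e}$, then $e_n=e$, because $g_{1-e}$ identifies them. In that
case $\{a_n,b_n\}$ determines both $e_n$ and $\{a_{n+1},b_{n+1}\}$. Since $P$
is finite and $\be$ is not eventually periodic, this cannot happen for all
large $n$. So $a_n$ and $b_n$ lie in opposite open half circles for
infinitely many $n$, and for these $n$ we may take $\{s_n,t_n\}=\{m,m'\}$.
Then $\pair{x_n}{y_n}$ lies in $D_n$, hence in $\Pre_\theta\cap R$ by
Proposition~\ref{pre}. These leaves have rational ends and so differ from
their limit, which therefore belongs to $H'_\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
(1) Since $F$ is locally a similarity, Lemma~\ref{core}(1) and
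Proposition~\ref{upper} give $\HD(\NE_2\setminus\Delta)\le\delta$. By
Proposition~\ref{pre} and Corollary~\ref{fibers}, each subset of $\T$ in the
list lies in $\NE_2\setminus\Delta$ apart from countably many points.
Projection does not increase dimension, so the bound holds for
$B^{\Sc}_\theta$ too. For $H^{\Sc}_\theta$ it is contained in
Proposition~\ref{upper}.

For the reverse inequalities let $\be\in\Sigma$, and consider the two leaves
given by Proposition~\ref{realize}. The first lies in
$H'_\theta\setminus\Delta$, hence in $X_\theta$, $L_\theta$ and $H_\theta$.
Its ends are irrational and have the same itinerary, so it also lies in
$\NE_1\setminus\Delta\subset\NE_2\setminus\Delta$. The second leaf, say
$\pair xy$, lies in $B_\theta$, so $x\in B^{\Sc}_\theta$. The set
$\gamma^{-1}(\gamma(P))$ is finite and forward invariant, so it contains no
irrational angle. Lemma~\ref{tree} then gives $x\in H^{\Sc}_\theta$. Thus
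Lemma~\ref{mass} applies to each set in the list, or to its projection to
$\Sc$, and each has dimension at least $\delta$.

(2) The sets $H_\theta$ and $H'_\theta$ are compact and forward invariant by
Lemma~\ref{core}(2), and $H^{\Sc}_\theta$ is so by (D1) and (D4). If $Z$ is
any of the three, then (1) and Proposition~\ref{upper} give
\[
\delta=\HD(Z)\le\BD(Z)\le\delta .
\]
By (E1), the entropy on $Z$ is $\delta\log2=\log\rho$. The map
$\gamma:H^{\Sc}_\theta\to\cH\cap\cJ$ is a surjective semi-conjugacy with
finite fibers, so $h(\cH\cap\cJ,f)=\log\rho$ by (E2). Finally, by (D2) and
(D3), the only non-wandering points of $f|_{\cH}$ outside $\cJ$ lie on the
finite orbit of $0$. By (E3), $h(\cH,f)=h(\cH\cap\cJ,f)$. \qed

\appendix
\section{General facts about entropy}\label{app}

\begin{enumerate}
\item[(E1)] A compact forward invariant set $Z$ of $\tau$ or $F$ has entropy
$\BD(Z)\log2$. Indeed, give $\T$ the maximum metric and let
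$\varepsilon<\frac14$. Two orbits stay within $\varepsilon$ of each other at
times $0,\dots,n$ exactly when they start within $2^{-n}\varepsilon$. So the
definitions of $h$ and $\BD$ by separated sets involve the same counts.

\item[(E2)] If two continuous self-maps of compact metric spaces are related
by a continuous surjective semi-conjugacy with finite fibers, their entropies
are equal \cite[Theorem~17]{Bo}.

\item[(E3)] A continuous self-map of a compact metric space has the same
entropy as its restriction to the non-wandering set
\cite[Corollary~8.6.1]{Wa}.
\end{enumerate}

\begin{thebibliography}{TBG+19}

\bibitem[Bow71]{Bo}
R.~Bowen, \emph{Entropy for group endomorphisms and homogeneous spaces},
Trans. Amer. Math. Soc. \textbf{153} (1971), 401--414.

\bibitem[BS12]{BS}
H.~Bruin and D.~Schleicher, \emph{Hausdorff dimension of biaccessible angles
for quadratic polynomials}, arXiv:1205.2544.

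\bibitem[DH]{DH}
A.~Douady and J.~H. Hubbard, \emph{\'Etude dynamique des polyn\^omes
complexes}, Publ. Math. Orsay, 1984--1985.

\bibitem[DS20]{DS}
D.~Dudko and D.~Schleicher, \emph{Core entropy of quadratic polynomials},
with an appendix by W.~Jung, Arnold Math. J. \textbf{6} (2020), 333--385.

\bibitem[Gao20]{Gao20}
Y.~Gao, \emph{On Thurston's core entropy algorithm}, Trans. Amer. Math. Soc.
\textbf{373} (2020), 747--776.

\bibitem[Gao26]{Gao26}
Y.~Gao, \emph{Continuity of biaccessibility dimension for polynomials},
arXiv:2610.22870.

\bibitem[Jun14]{Jung}
W.~Jung, \emph{Core entropy and biaccessibility of quadratic polynomials},
arXiv:1401.4792.

\bibitem[Kel00]{Ke}
K.~Keller, \emph{Invariant factors, Julia equivalences and the (abstract)
Mandelbrot set}, Lecture Notes in Math., vol. 1732, Springer, 2000.

\bibitem[MW88]{MW}
R.~D. Mauldin and S.~C. Williams, \emph{Hausdorff dimension in graph directed
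constructions}, Trans. Amer. Math. Soc. \textbf{309} (1988), 811--829.

\bibitem[Poi09]{Poi}
A.~Poirier, \emph{Critical portraits for postcritically finite polynomials},
Fund. Math. \textbf{203} (2009), 107--163.

\bibitem[Sod26]{So}
E.~Ventilari Sodr\'e, \emph{Quadratic Hubbard trees, automata, and ray
connections}, arXiv:2611.04190.

\bibitem[TBG+19]{T}
W.~P. Thurston, H.~Baik, Y.~Gao, J.~H. Hubbard, Tan Lei, K.~A. Lindsey, and
D.~P. Thurston, \emph{Degree-$d$-invariant laminations}, arXiv:1906.05324.

\bibitem[Tio15]{Ti}
G.~Tiozzo, \emph{Topological entropy of quadratic polynomials and dimension
of sections of the Mandelbrot set}, Adv. Math. \textbf{273} (2015), 651--715;
numbering as in arXiv:1305.3542.

\bibitem[Wal82]{Wa}
P.~Walters, \emph{An introduction to ergodic theory}, Graduate Texts in
Math., vol.~79, Springer, 1982.

\bibitem[Zak18]{Za}
S.~Zakeri, \emph{Rotation sets and complex dynamics}, Lecture Notes in Math.,
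vol. 2214, Springer, 2018.

\end{thebibliography}

\end{document}
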